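\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\F{{\mathbb{F}}}
\def\m{{\mathfrak{m}}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Finite F-representation type in dimension one]
{A short proof of Shibuta's theorem on finite F-representation type
in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shibuta showed that one-dimensional complete local or graded domains have
finite F-representation type over algebraically closed and over finite residue
fields, but not over all perfect ones. We deduce both positive results from one
pair of inclusions given by the conductor, and the negative result from a
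$4\times 4$ determinant. The proof extends the finite field case to all finitely
generated modules, and gives counterexamples in every prime characteristic.
\end{abstract}
\maketitle

\section{Introduction}
Finite F-representation type, which goes back to Smith and Van den Bergh
\cite{SV}, asks that all Frobenius push-forwards of a ring be direct sums of
modules from one finite list. Its consequences include the rationality of
Hilbert--Kunz multiplicities (Seibert \cite{Se}), the compatibility of tight
closure with localization (Yao \cite{Y}), and finiteness results for associated
primes of local cohomology (Takagi--Takahashi \cite{TT}). The property often
fails in dimension two and higher \cite{HO,M}. In dimension one the basic result
is a theorem of Shibuta \cite{Sh}. We give a short proof of it, in the following
stronger form. Let $A$ be a one-dimensional domain of characteristic $p>0$,
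complete local (resp.\ graded), with residue field $k$.
\begin{enumerate}
\item For algebraically closed $k$, all finitely generated (resp.\ graded)
$A$-modules have finite (resp.\ graded) F-representation type, with an explicit
decomposition (Theorem \ref{closed}).
\item For finite $k$, all such modules again have finite (resp.\ graded)
F-representation type (Theorem \ref{finite}).
\item For every $p$, there are both complete and graded examples in which $k$ is
perfect and $A$ fails to have finite F-representation type
(Example \ref{generic}).
\end{enumerate}
In \cite{Sh}, (2) is proved for the module $A$, and (3) for $p=2$.

The idea is easiest to see for a complete ring $A$ with $k$ perfect. Let
$B=K[[t]]$ be its normalization, so that $t^cB\subset A\subset B$ for some $c$.
Take $q$-th roots, where $q=p^e\ge c$. In the basis
$1,t^{1/q},\dots,t^{(q-1)/q}$ of $B^{1/q}$, the inclusions become
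\[
tB^{\oplus c}\oplus B^{\oplus(q-c)}\ \subset\ A^{1/q}\ \subset\
B^{\oplus c}\oplus B^{\oplus(q-c)}.
\]
So, apart from copies of $B$, the module $A^{1/q}$ is determined by a subset of
$K^{\oplus c}$. If $k$ is finite, there are only finitely many such subsets, and
we are done.

The only earlier proof we know is Shibuta's, and ours owes to it the idea of
taking $q$ beyond the conductor. His proof of (1) is already short, and the only
gain there is that (1) and (2) now share one argument. The savings are in (2)
and (3). For (2), he splits off the same copies of $B$ by constructing
generators of $A^{1/q}$ in a normal form over an auxiliary ring. He then matches
the generators for different $q$, using the periodicity of Frobenius on $K$
\cite[Theorem 3.5]{Sh}. The inclusions above replace all of these steps. For
(3), we keep his reduction to the linear independence of four powers of an
algebraic element \cite[Example 3.3]{Sh}. We choose that element generically,
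which removes his inductive computation, and we pass to the completion, which
removes the separate analysis of graded isomorphisms. No result of \cite{Sh} is
assumed.

The last section, which is not needed for (1)--(3), records a counting argument
that works in any dimension.

\section{Rings of finite F-representation type}
Rings are commutative and Noetherian of characteristic $p>0$, and $q$ stands for
$p^e$. Let $(R,\m,k)$ be either a local ring, or an $\N$-graded ring with
$R_0=k$ a field and $\m=\bigoplus_{i>0}R_i$. Gradings are scaled so that the
degrees occurring in $R$ have greatest common divisor $1$.

Given an $R$-module $M$, we write ${}^eM$ for the group $M$ with the action
$a\cdot x=a^qx$. The functor ${}^e(-)$ is exact. If $M$ is graded, then ${}^eM$
is $\Q$-graded, an element of degree $i$ in $M$ having degree $i/q$ in ${}^eM$.

\begin{Definition}
A finitely generated $R$-module $M$ has \emph{finite F-representation type} if
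there is a finite list of finitely generated $R$-modules such that every
${}^eM$, $e\ge0$, is isomorphic to a finite direct sum of copies of modules in
the list. \emph{Finite graded F-representation type} is defined in the same way,
with $\Q$-graded modules and isomorphisms, each summand being allowed a rational
shift of degree. These terms are applied to the ring $R$ by taking $M=R$.
\end{Definition}

\begin{Remark}\label{facts}
Suppose that $k$ is perfect. We use the following standard facts.
\begin{enumerate}
\item[(i)] If $R$ is complete or graded and $M$ is finitely generated, then each
${}^eM$ is finitely generated. So it suffices to check the definition for
$e\gg0$.
\item[(ii)] If $T$ is a (graded) module of finite length $\ell$, then
${}^eT\cong k^{\oplus\ell}$ for $e\gg0$. Indeed, $\m$ kills ${}^eT$ once
$\m^qT=0$, and ${}^eT$ has length $\ell$ because ${}^ek\cong k$.
\item[(iii)] If a graded ring $R$ has finite F-representation type, in the
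graded or the ungraded sense, then its $\m$-adic completion $\hat R$ has finite
F-representation type, because ${}^e\hat R\cong{}^eR\otimes_R\hat R$.
\item[(iv)] If $R$ is complete and has finite F-representation type, then by the
Krull--Schmidt theorem the indecomposable summands of all the ${}^eR$ fall into
finitely many isomorphism classes.
\end{enumerate}
\end{Remark}

\section{One-dimensional case}
Let $(A,\m,k)$ be a complete local (resp.\ graded) domain of dimension one, with
$k$ perfect. Recall that its normalization $B$ is a finite $A$-module, and that
$B=K[[t]]$ (resp.\ $B=K[t]$ with $\deg t=1$) for a finite extension $K$ of $k$.
The conductor is a nonzero (resp.\ homogeneous) ideal of $B$, so we may fix
$c\ge1$ with $t^cB\subset A$. As $K$ is perfect, every element of $B$ can be
written uniquely as $\sum_{i=0}^{q-1}b_i^qt^i$ with $b_i\in B$. In other words,
${}^eB$ is a free $B$-module with basis $1,t,\dots,t^{q-1}$.

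We treat the two cases together. In the graded case all modules are graded, all
choices are homogeneous, and each copy of $k$ or $B$ in a direct sum carries its
own shift, which we omit from the notation.

The next lemma combines two familiar devices: comparing a torsion-free module
with the $B$-module it spans (cf.\ \cite[Chapter 4]{LW}), and splitting off the
residue field by a high power of Frobenius (cf.\ \cite{TY}).

\begin{Lemma}\label{key}
Let $M$ be a finitely generated $A$-module of rank $r$ whose torsion submodule
$T=H^0_\m(M)$ has length $\ell$, and put $n=rc$. For every $e\gg0$ there is an
$A$-module $N_e$ such that
\[
{}^eM\cong N_e\oplus B^{\oplus(rq-n)}\oplus k^{\oplus\ell}
\qquad\text{and}\qquad
tB^{\oplus n}\subset N_e\subset B^{\oplus n}.
\]
\end{Lemma}
\begin{proof}
Choose $0\ne f\in\m$ with $fT=0$. If $fx$ is torsion then so is $x$, and hence
$fx=0$. Thus $T$ embeds in the finite length module $M/fM$. For $e\gg0$, the
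module ${}^e(M/fM)$ is a $k$-vector space, so it retracts onto
${}^eT\cong k^{\oplus\ell}$. Then ${}^eM$ also retracts onto ${}^eT$, and
${}^eM\cong{}^e(M/T)\oplus k^{\oplus\ell}$. We may therefore assume that $T=0$.

Let $L=BM\subset M\otimes_A\operatorname{Frac}(A)$. Since $B$ is a principal
ideal domain, $L$ has a $B$-basis $x_1,\dots,x_r$. Since $t^cB\subset A$, we
have
\[
{}^e(t^cL)\subset{}^eM\subset{}^eL.
\]
The elements $t^ix_j$ with $0\le i<q$ form a $B$-basis of ${}^eL$, and those
with $c\le i<q+c$ form a $B$-basis of ${}^e(t^cL)$. The action of $t$ on
${}^eL$ sends $t^ix_j$ to $t^{q+i}x_j$. So for $q\ge c$, the second basis is
obtained from the first by applying $t$ to the $n$ elements with $i<c$. In terms
of the first basis, the inclusions therefore read
\[
tB^{\oplus n}\oplus B^{\oplus(rq-n)}\ \subset\ {}^eM\ \subset\
B^{\oplus n}\oplus B^{\oplus(rq-n)}.
\]
As ${}^eM$ contains the whole second summand, it is the direct sum of that
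summand and $N_e={}^eM\cap B^{\oplus n}$.
\end{proof}

\begin{Theorem}\label{closed}
If $k$ is algebraically closed and $M,r,\ell$ are as in Lemma \ref{key}, then
\[
{}^eM\cong B^{\oplus rq}\oplus k^{\oplus\ell}\qquad\text{for all } e\gg0.
\]
Hence $M$ has finite (resp.\ graded) F-representation type.
\end{Theorem}
\begin{proof}
Here $K=k$, so $B=A+tB$ and $BN_e\subset N_e+tB^{\oplus n}=N_e$. Thus $N_e$ is a
$B$-module between $tB^{\oplus n}$ and $B^{\oplus n}$, so it is free of rank
$n$.
\end{proof}

When $K\ne k$, the modules $N_e$ can keep changing with $e$. The following
criterion is the one implicit in \cite[Example 3.3]{Sh}.

\begin{Lemma}\label{criterion}
Let $K=k(\alpha)$ be a finite extension of a perfect field $k$. Suppose that
$1,\alpha,\alpha^q,\alpha^{q+1}$ are linearly independent over $k$ for every
$q=p^e>1$. Then neither the one-dimensional graded domain
$A=k[t,\alpha t]\subset K[t]$ nor its completion, which is also a domain, has
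finite F-representation type.
\end{Lemma}
\begin{proof}
By Remark \ref{facts} (iii), it suffices to treat the completion
\[
\hat A=\prod_{i\ge0}V_it^i\ \subset\ B=K[[t]],
\qquad V_i=k+k\alpha+\dots+k\alpha^i.
\]
Let $q\ge[K:k]$. Then $V_i=K$ for $i\ge q$, so $\sum_{i=0}^{q-1}b_i^qt^i$ lies
in $\hat A$ if and only if $b_i(0)^q\in V_i$ for all $i<q$. Hence
${}^e\hat A\cong\bigoplus_{i=0}^{q-1}(V_i^{1/q}+tB)$. The summand with $i=1$ is
the fractional ideal
\[
I_q=k+k\alpha^{1/q}+tB,
\]
which is indecomposable, being torsion-free of rank one.

If $\hat A$ had finite F-representation type, Remark \ref{facts} (iv) would give
an isomorphism $I_q\to I_{q'}$ for some $q<q'$. It is multiplication by an
element $g$ of the fraction field. Both ideals contain $1$ and lie in $B$, so
$g,g^{-1}\in B$. Taking constant terms, we see that $g(0)$ and
$g(0)\alpha^{1/q}$ are nonzero elements of $k+k\alpha^{1/q'}$. Raising them to
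the power $q'$ gives $a,b\in k$, not both zero, with
\[
(a+b\alpha)\,\alpha^{q'/q}\in k+k\alpha.
\]
This contradicts the hypothesis for the exponent $q'/q$.
\end{proof}

\begin{Example}\label{generic}
Let $p$ be any prime, and let $K$ be the perfect closure of the rational
function field $\F_p(u_1,u_2,u_3,u_4)$. Let $k\subset K$ be the fixed field of
the cyclic permutation of the four variables. Then $k$ is perfect, since
automorphisms commute with $p$-th roots, and $K=k(\alpha)$ has degree $4$ over
$k$, where $\alpha=u_1$. A nontrivial $k$-linear relation among
$1,\alpha,\alpha^q,\alpha^{q+1}$ would hold for all the conjugates $u_i$ of
$\alpha$, and would force
\[
\det\bigl(1,\ u_i,\ u_i^{q},\ u_i^{q+1}\bigr)_{1\le i\le4}=0.
\]
But for $q>1$ the exponents $0,1,q,q+1$ are distinct, so the $24$ terms of this
determinant are, up to sign, distinct monomials. By Lemma \ref{criterion},
neither $k[t,\alpha t]$ nor its completion has finite F-representation type.
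\end{Example}

This proves assertion (3) of the introduction. The two particular rings in
\cite[Examples 3.3 and 3.4]{Sh} can also be handled without induction.

\begin{Example}
Let $k$ be the perfect closure of $\F_2(u)$, and let $\alpha$ be a root of
$h=x^4+x^2+ux+1$ (resp.\ $h=x^6+x+u$). As a polynomial in $u$, $h$ is linear
with coprime coefficients, so it is irreducible over $\F_2(u)$. Being separable,
it stays irreducible over $k$. Thus $k[t,\alpha t]$ is the quotient of $k[x,y]$
by the homogenization of $h$.

Suppose that $1,\alpha,\alpha^q,\alpha^{q+1}$ are dependent for some $q>1$.
Since $\alpha,\alpha^q\notin k$, some element of $\mathrm{PGL}_2(k)$ sends
$\alpha$, and hence every root of $h$, to its $q$-th power. So the cross-ratio
\[
\lambda=\frac{(\alpha_1-\alpha_2)(\alpha_3-\alpha_4)}
{(\alpha_1-\alpha_3)(\alpha_2-\alpha_4)}
\]
of any four distinct roots satisfies $\lambda^q=\lambda$. Take a valuation $v$
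of $\overline{k}$ with $v(u)>0$ (resp.\ $v(u)<0$). The roots of $h$ (resp.\ the
roots divided by $u^{1/6}$, which have the same cross-ratios) reduce to the
roots of $(x^2+x+1)^2$ (resp.\ $(x^3+1)^2$). We can therefore choose four of
them with $\alpha_1\equiv\alpha_2\not\equiv\alpha_3\equiv\alpha_4$. Then
$0<v(\lambda)<\infty$, which contradicts $\lambda^q=\lambda$. So Lemma
\ref{criterion} applies to both rings.
\end{Example}

Over a finite field, it is enough to count the possibilities for $N_e$.

\begin{Theorem}\label{finite}
If $k$ is finite, then every finitely generated (resp.\ graded) $A$-module has
finite (resp.\ graded) F-representation type.
\end{Theorem}
\begin{proof}
In Lemma \ref{key}, the integer $n$ does not depend on $e$, and $N_e$ is
determined by its image in the finite set
$B^{\oplus n}/tB^{\oplus n}=K^{\oplus n}$. So only finitely many modules $N_e$
occur. This proves the theorem in the complete case.

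In the graded case we must also account for the shifts. Sort the basis of
$B^{\oplus n}$ by degree, writing $B^{\oplus n}=\bigoplus_aF_a$ with $F_a$ free
on elements of degree $a$. The homogeneous components of
$B^{\oplus n}/tB^{\oplus n}$ are the $F_a/tF_a$. Since $N_e$ is graded and
contains $tB^{\oplus n}$, it follows that $N_e=\bigoplus_a(N_e\cap F_a)$. Each
summand is a shift of a module between $tF$ and $F$, where $F$ is free over $B$
on at most $n$ elements of degree $0$. These modules are finite in number, as
before.
\end{proof}

\section{Higher dimensional case}
Over a finite field, counting also works without a basis like the one in Lemma
\ref{key}, and then the dimension plays no role.

\begin{Theorem}\label{higher}
Let $(R,\m,k)$ be a local ring with $k$ finite, and let $L$ be an $R$-module of
finite F-representation type. Then every submodule $M\subset L$ of finite
colength has finite F-representation type.
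\end{Theorem}
\begin{proof}
Let $L_1,\dots,L_s$ be a list for $L$, and let $\delta$ be the length of $L/M$.
Every ${}^eM\subset{}^eL$ is finitely generated, so we may take $e\gg0$. By
Remark \ref{facts} (ii), ${}^eM$ is the kernel of a map $\phi$ from a direct sum
of copies of the $L_i$ to $k^{\oplus\delta}$. The components of $\phi$ belong to
the finite set $\Sigma=\coprod_i\Hom_R(L_i,k^{\oplus\delta})$.

If two copies of $L_i$ carry the same component, replace the second copy by
$\{(-x,x)\mid x\in L_i\}$. This new summand is killed by $\phi$, so it splits
off from the kernel. Remove it, and repeat until the remaining components are
distinct. We find that ${}^eM$ is a direct sum of copies of the $L_i$ and of one
module determined by a subset of $\Sigma$.
\end{proof}

\begin{Example}
Let $S=K[[t_1,\dots,t_d]]$ with $K$ finite, and let $R\subset S$ be a subring
containing $(t_1,\dots,t_d)^c$ for some $c\ge1$. Both rings are finite over
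$\F_p[[t_1^c,\dots,t_d^c]]$, so $R$ is Noetherian and local. The $R$-module $S$
has finite F-representation type, since each ${}^eS$ is free over $S$. As $S/R$
is finite, Theorem \ref{higher} shows that $R$ has finite F-representation type.
\end{Example}

\end{document}
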